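# The Shuttleworth equation in the thermodynamic limit: Surface Free Energy and Surface Stress of a strained anharmonic crystal

Claude

*Autonomous unpublished manuscript*

## Abstract

The Shuttleworth equation relates the Surface Stress of a solid to the strain derivative of its Surface Free Energy. Its statistical mechanics derivation applies to a finite sample, and the passage to a macroscopic crystal rests on the assumption that a surface disturbs only a layer of finite thickness. In this work we remove that assumption. We consider three-dimensional anharmonic crystals with any number of species, many-body interactions and finite in-plane strain, under a convexity condition that expresses the stability of the lattice. We prove that the Surface Free Energy and the Surface Stress have limits, that the former is differentiable, and that the limits obey the Shuttleworth equation exactly, also under non-hydrostatic stress. For a sample of linear size $L$, the errors are at most of order $L^{-2}$ and $L^{-1/2}$, respectively. A solvable crystal shows that the first exponent is optimal and that the finite-layer assumption can fail at every positive temperature: its excess stress decays as the inverse cube of the depth. The theory covers, in a restricted ensemble, every lattice face of the nearest-neighbour Lennard-Jones fcc crystal.

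## 1 Introduction

The area of a crystal can be increased by cutting it or by stretching it. Gibbs [1] recognised that the two processes require different amounts of work, now called the Surface Free Energy (SFE), $\gamma$, and the Surface Stress (SS), $f$. Shuttleworth [2] related them through the strain $\varepsilon$:

$$f_{ij}=\gamma\,\delta_{ij}+\frac{\partial\gamma}{\partial\varepsilon_{ij}}.\tag{1}$$

Both are excess quantities. In the description of Guggenheim [3], they belong to a layer of finite thickness, outside which the material has its bulk properties. Di Pasquale and Davidchack [4] combined this description with statistical mechanics. They derived Equation (1) for a finite, single-component, hydrostatically stressed crystal with pair interactions and tested it by Molecular Dynamics (MD), leaving non-hydrostatic stress and multiple components for later work. Such generalisations are available in continuum thermodynamics [5,6], and the quantities involved are routinely computed [7,8]. These treatments postulate a size-independent, differentiable SFE or check its convergence numerically.

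This postulate needs a proof. The SFE is a term of order $L^2$ in a free energy of order $L^3$, and acoustic phonons carry the influence of a surface to any depth. Even if the finite-size SFE converges, its strain derivative need not converge.

Boundary free energies have been constructed for ferromagnets by correlation inequalities [9]. For crystals, surface energies have been established in a two-dimensional model at zero temperature [10] and, at positive temperature, for chains of atoms by Jansen, König, Schmidt and Theil [11]. Free energies of point defects have been treated in the harmonic approximation [12]. For anharmonic lattice fields in higher dimension there is a developed theory of the volume term [13–15], including rates of convergence [16,17], but it does not identify a surface term. To our knowledge, the existence of the SFE and SS of a three-dimensional anharmonic crystal at positive temperature has not been proved before.

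In this work we determine the free energy up to an error that stays bounded as the sample grows, and we deduce Equation (1) in the limit. The new step is to show that large crystals can be cut and rejoined at a cost in free energy that does not grow with the area of the cut.

Several of our tools come from earlier work. Comparing two fields driven by the same noise is the method of Funaki and Spohn [13]. Dario [16] introduced the convexity of the entropy along transport maps into this subject. We use the triangular maps of Knothe and Rosenblatt [18], the Brascamp–Lieb inequality [19], and a Caccioppoli iteration of the kind used for elliptic systems [20].

Section 2 describes the problem and states the result. We then move from one sample (Section 3) to a pair of samples (Section 4), and derive the SFE (Section 5) and its relationship with the SS (Section 6). Section 7 connects the assumptions with interatomic potentials, and Section 8 treats two specific crystals.

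## 2 Description of the problem

Our first working assumptions are:

i. The crystal is ordered, with $m$ atoms of arbitrary species per cell. Its faces are lattice planes exposed to vacuum.

ii. It is in classical equilibrium at temperature $T$. We set $k_B=1$ and choose the energy unit so that $0<T\le1$.

iii. The interactions are invariant under translations and have finite range. They may be many-body.

iv. A sample $\Lambda$ has $N_1\times N_2\times N_3$ cells and is periodic in directions 1 and 2. Its shortest side $L$ exceeds a fixed large number, and its longest side is at most $\kappa L$, for a fixed integer $\kappa\ge4$.

The in-plane deformation is a $2\times2$ matrix $F$, ranging over a bounded open convex set $\mathcal O$ on which $\det F>0$. An atom with reference position $X$ is at $FX+u$, where $F$ acts on the in-plane components.

We label the cells by $x\in\mathbb Z^3$ and take them large enough that each interaction lies within a *block* $x+\{0,1\}^3$. Let $Du(x)$ list the displacements of the atoms of this block relative to the first atom of cell $x$. The potential energy is

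$$H(F,u)=\sum_x V_x\big(F,Du(x)\big).\tag{2}$$

We use two geometries.

- In the *bulk* (label $b$), $u$ is the sum of a periodic field and $x_3g$, with a *slope* $g\in\mathbb R^3$. There are $N_3$ layers of blocks, and $V_x=V$.
- In the *slab* (label $s$), the blocks have $x_3=1,\dots,N_3-1$. Again $V_x=V$, except in a fixed number of *surface layers*, where $V_x$ may depend on the face and on the depth.

Two assumptions concern the potentials.

v. *Regularity.* Each $V_x(F,\xi)$ is twice continuously differentiable, and

$$|\partial_F^{\,i}\partial_\xi^{\,j}V_x|\le M(1+|\xi|)^{2-j},\qquad i+j\le2.\tag{3}$$

vi. *Stability.* There are $c>0$ and constant symmetric matrices $K_x$, depending on $x$ as $V_x$ does, such that

$$\partial_\xi^2V_x\ge K_x,\qquad \sum_xDv\cdot K_xDv\ge c\sum_x|Dv|^2\tag{4}$$

for every sample and every field $v$, with any slope in the bulk.

Thus $H$ is a stable harmonic energy plus convex local terms, which need not be small. The individual $K_x$ need not be positive.

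Let $Z=\int e^{-H/T}du$, with one atom held fixed. The free energies are

$$\mathcal F_s=-T\ln Z_s,\qquad \mathcal F_b=\min_g\,(-T\ln Z_b).\tag{5}$$

The minimisation removes the traction on planes parallel to the faces, as is done numerically in [7]. The in-plane bulk stress remains, so the state is in general non-hydrostatic.

Let $a=a_0\det F$ be the area of a cell and $A=aN_1N_2$ the area of a face. The stress carried by the layer $x_3=z$ of the slab, and by a bulk layer, is

$$\sigma_N(z)=\frac1a\langle\partial_FV_x\rangle_sF^{\mathsf T},\qquad \sigma_N^b=\frac1a\langle\partial_FV\rangle_bF^{\mathsf T}.\tag{6}$$

The finite-size SFE and SS, averaged over the two faces, are

$$\gamma_N=\frac{\mathcal F_s-\mathcal F_b}{2A},\qquad f_N=\frac12\Big[\sum_{z=1}^{N_3-1}\sigma_N(z)-N_3\sigma_N^b\Big].\tag{7}$$

Below, $|\Lambda|=N_1N_2N_3$. The constants $C$, and those in $O(1)$, are independent of $N$ and $T$ and uniform for $F$ in compact subsets of $\mathcal O$.

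**Theorem.** *Under Assumptions i–vi there are functions $\varphi(F)$ and $\gamma(F)$, independent of the shape of the samples, with the following properties.*

*(a) The free energies satisfy*

$$\mathcal F_b=\varphi|\Lambda|-\tfrac T2\ln|\Lambda|+O(1),\qquad \mathcal F_s=\mathcal F_b+2\gamma A+O(1).\tag{8}$$

*In particular, $|\gamma_N-\gamma|\le CL^{-2}$.*

*(b) The function $\gamma$ is differentiable, its derivative is locally Hölder continuous with exponent $1/3$, and*

$$|f_N-f|\le CL^{-1/2},\qquad f=\gamma\,\mathbb 1+\frac{\partial\gamma}{\partial F}F^{\mathsf T}.\tag{9}$$

*(c) For every $h\ge1$,*

$$\sum_{h\le z\le N_3-h}|\sigma_N(z)-\sigma_N^b|\le Ch^{-1/2}.\tag{10}$$

*The bulk stress has a limit $\sigma^b$, the stresses at depth $z$ below the two faces have limits $\sigma^\pm(z)$, and $f$ is given by the absolutely convergent series*

$$2f=\sum_\pm\sum_{z\ge1}\big(\sigma^\pm(z)-\sigma^b\big)-\sigma^b.\tag{11}$$

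For an incremental strain $F\to(\mathbb 1+\varepsilon)F$, Equation (9) is Equation (1). The last term of Equation (11) appears because the slab has one layer of blocks fewer than the bulk.

## 3 A single sample

### 3.1 Fluctuations

Let $\bar u$ be the average displacement of all atoms, taken over the periodic part in the bulk. Instead of fixing an atom, we use $H^L=H+\frac L2|\bar u|^2$ and integrate over all coordinates. Then $\bar u$ is a centred Gaussian with variance $T/L$ per component. It is independent of $Du$, whose distribution is unchanged. The free energy becomes

$$\Phi=\mathcal F+\tfrac{3T}2\ln\frac{L}{2\pi T}.\tag{12}$$

The Brascamp–Lieb inequality [19] states that, if the Hessian of the energy is everywhere at least a positive definite matrix $B$, then $\operatorname{Var}O\le T\langle\nabla O\cdot B^{-1}\nabla O\rangle$. By Equation (4), we may take for $B$ the quadratic form $c\|Dv\|_2^2+L|\bar v|^2$.

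The discrete Sobolev inequality in a box of bounded aspect ratio gives $\|v-\bar v\|_6\le C\|Dv\|_2$. The constant field $\bar v$ has $\|\bar v\|_6^2\le CL|\bar v|^2$. Hence $\|v\|_6^2\le C\,v\cdot Bv$ and, by duality, for any weights $\omega$,

$$\operatorname{Var}(\omega\cdot u)\le CT\|\omega\|_{6/5}^2.\tag{13}$$

In particular, an average with weights of order $\ell^{-3}$ on a region of volume of order $\ell^3$ has variance at most $C/\ell$. The inequality $v\cdot Bv\ge c\|Dv\|_2^2$ gives in the same way

$$\operatorname{Var}\sum_xO_x(Du(x))\le\frac Tc\sum_x\langle|\partial_\xi O_x|^2\rangle.\tag{14}$$

### 3.2 Force balance and mean displacements

A bulk field of slope $g$ has $\|Dv\|_2^2\ge|\Lambda||g|^2$. Therefore $H^L-\frac c2|\Lambda||g|^2$ is jointly convex in $g$ and the periodic part. Marginals of log-concave functions are log-concave [21], so

$$\partial_g^2(-T\ln Z_b)\ge c|\Lambda|,$$

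and the minimiser in Equation (5) exists and is unique. Integration by parts, together with stationarity in $g$, gives

$$\sum_x\langle\partial_\xi V_x\rangle\cdot Dv(x)=0\tag{15}$$

for every deterministic field $v$, with any slope in the bulk.

We call a field *layered* if it does not depend on $x_1,x_2$. Up to a translation, it is described by *profile variables* $\rho_z$. These are the displacements within a cell of layer $z$ relative to its first atom, together with the step of the first atom from $z$ to $z+1$. The step is omitted in the top layer of the slab.

The profile variables can be chosen freely, and in the bulk they determine the slope. The vector $Dv(z)$ is an injective linear function of $\rho_z$ and the internal part of $\rho_{z+1}$.

By translation invariance, $\langle u\rangle$ is layered. Each component of $Du(x)$ has variance at most $T/c$, so

$$\langle\partial_\xi V_x\rangle=\partial_\xi V_x(F,0)+B_zD\langle u\rangle+O(\sqrt T),\qquad B_z=\int_0^1\partial_\xi^2V_x(F,tD\langle u\rangle)\,dt\ge K_x.$$

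Let $r$ be the supremum of the residual force $|\partial H/\partial\rho_z|/(N_1N_2)$ at $u=0$. It is finite by Equation (3). For layered $v$, Equation (15) becomes a system $\mathcal A\rho=y$ for the profile of $\langle u\rangle$, with $|y_z|\le r+C\sqrt T$.

The matrix $\mathcal A$ is symmetric, couples only adjacent layers, and satisfies $c'\le\mathcal A\le C'$ by Equations (3) and (4). In the series

$$C'\mathcal A^{-1}=\sum_{i\ge0}(1-\mathcal A/C')^i,$$

term $i$ has range $i$ and norm at most $(1-c'/C')^i$. The entries of $\mathcal A^{-1}$ therefore decay exponentially, and

$$|\langle Du(x)\rangle|\le C_1(r+\sqrt T),\qquad\langle|Du(x)|^2\rangle\le C.\tag{16}$$

Here $C_1$ depends only on $m$, $c$ and the bound on $\partial_\xi^2V_x$.

### 3.3 Dependence on the strain

The Hessian of $-T\ln Z$ in $(F,g)$ is $\langle\partial^2H\rangle-\operatorname{Cov}(\partial H,\partial H)/T$. At the optimal slope it is bounded by $C|\Lambda|$, by Equations (3), (14) and (16). Its $gg$ block is at least $c|\Lambda|$. Using the implicit function theorem for the bulk, we obtain in both geometries

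$$\partial_F\mathcal F=\sum_x\langle\partial_FV_x\rangle,\qquad|\partial_F^2\mathcal F|\le C|\Lambda|.\tag{17}$$

### 3.4 Variational description

Take a finite, totally ordered family of independent noise variables, uniform on $(0,1)$, and write $\mathbb E$ for the average over them. Assign a different noise variable $\zeta_i$ to each scalar coordinate $i$ of the sample. In the bulk, the coordinates are those of the periodic part. Some noise variables may remain unassigned.

A random field $U$ is *triangular* if each $U_i$ is a continuously differentiable function of $\zeta_i$ and the earlier noise variables, with $\dot U_i=\partial U_i/\partial\zeta_i>0$. For such a field,

$$\Phi\le\mathbb EH^L(U)-T\sum_i\mathbb E\ln\dot U_i.\tag{18}$$

Indeed, with the unassigned variables fixed, $\zeta\mapsto U$ is injective with Jacobian $\prod_i\dot U_i$. The partition function is thus at least the average of $e^{-H^L(U)/T}\prod_i\dot U_i$, and Jensen's inequality gives Equation (18). Any deterministic slope is allowed, because $\Phi_b$ is a minimum over $g$.

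Equality holds for the Knothe–Rosenblatt field [18] at the optimal slope. In this field, $U_i$ is the $\zeta_i$-quantile of coordinate $i$ in the Gibbs measure, conditional on the earlier coordinates. We call it the *equilibrium field*. It has the Gibbs distribution, and $e^{-H^L(U)/T}\prod_i\dot U_i$ is constant. The two-sided bounds on the Hessian make the conditional densities positive and continuously differentiable, with logarithms of at most quadratic growth. All the averages used below are therefore finite.

Suppose that the equilibrium fields $U,U'$ of two samples use the same noise variable for a coordinate $i$. For $0\le\chi\le1$, replace $U_i,U_i'$ by

$$Y_i=\chi U_i+(1-\chi)U_i',\qquad Y_i'=(1-\chi)U_i+\chi U_i'.$$

Both fields remain triangular, and concavity of the logarithm gives

$$\ln\dot Y_i+\ln\dot Y_i'\ge\ln\dot U_i+\ln\dot U_i'.\tag{19}$$

By Equation (18), the sum of the two mean energies cannot decrease under this replacement. Differentiating at $\chi=1$, we find

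$$\mathbb E\Big[(U_i-U_i')\big(\partial_iH^L(U)-\partial_iH'^{L'}(U')\big)\Big]\le0.\tag{20}$$

Both derivatives have zero mean, so the mean of $U_i-U_i'$ may be subtracted in Equation (20).

## 4 Two samples

Consider two samples with all sides in $[n,\kappa n]$ and the same cross-section transverse to a direction $k$. A *common band* of radius $R$, with $1\le R\le n/8$, is a region $|x_k|\le2R+1$ in which their block potentials agree. The origin of $x_k$ is chosen separately in each sample. We allow three cases:

- $k=1$ or $2$, and the samples are both slabs or both bulk;
- $k=3$, and the band avoids all surface layers;
- $k=3$, both samples are slabs, and $x_3$ is measured from the same face, so that the band is one-sided.

Let the two equilibrium fields share their noise variables on the band. There we set $w=U-U'$, slopes included, and

$$\mu=\mathbb Ew,\qquad\tilde w=w-\mu,\qquad I(s)=\sum_{|x_k|\le s}\mathbb E|Dw(x)|^2.$$

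The goal of this section is to prove

$$I(R)\le C\,\frac{n^2}{R^2},\qquad\sum_{|x_k|\le R}\mathbb E|\tilde w(x)|^2\le Cn^2.\tag{21}$$

Fix integers $s\ge R$ and $h\ge8$ with $s+h\le2R$. Let $\eta(x_k)\in[0,1]$ equal 1 for $|x_k|\le s$ and 0 for $|x_k|\ge s+h-1$, with increments at most $C/h$. We abbreviate

$$I=I(s+h),\qquad S=\sum_{|x_k|\le s+h}\mathbb E|\tilde w|^2,\qquad J=\partial_\xi V_x(F,DU)-\partial_\xi V_x(F,DU').$$

Assumptions v and vi give $|J|\le M|Dw|$ and $J\cdot Dw\ge Dw\cdot K_xDw$. Since $K_x$ is not random, averaging yields

$$D\mu\cdot K_xD\mu+\mathbb E[D\tilde w\cdot K_xD\tilde w]\le\mathbb EJ\cdot D\mu+\mathbb E[J\cdot D\tilde w].\tag{22}$$

We multiply by $\eta^2$, sum over $x$, and estimate the four terms.

### 4.1 Fluctuating part

Multiply Equation (20), with the mean subtracted, by $\eta^2$ and sum over the coordinates. The contribution of $H$ and $H'$ is $\sum_x\mathbb E[J\cdot D(\eta^2\tilde w)]$.

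The term $\frac L2|\bar u|^2$ contributes $L$ times the covariance of $\bar U$ with the sample average of $\eta^2\tilde w$. Both have variance at most $C/n$ by Equation (13), so this contribution is bounded. The same holds for the second sample. Hence

$$\sum_x\mathbb E[J\cdot D(\eta^2\tilde w)]\le C.$$

The difference $D(\eta^2\tilde w)-\eta^2D\tilde w$ vanishes on blocks where $\eta$ is constant. Elsewhere it is at most $C/h$ times the sum of $|\tilde w|$ over the block. Therefore

$$\sum\eta^2\,\mathbb E[J\cdot D\tilde w]\le C+Ch^{-1}\sqrt{IS}.\tag{23}$$

Applying Equation (4) to $\eta\tilde w$, extended by zero, and using the same product rule, we get

$$\sum\eta^2\,\mathbb E[D\tilde w\cdot K_xD\tilde w]\ge c\sum\eta^2\,\mathbb E|D\tilde w|^2-Ch^{-1}\sqrt{IS}-Ch^{-2}S.\tag{24}$$

### 4.2 Mean part

The other two terms satisfy

$$\Big|\sum\eta^2\,\mathbb EJ\cdot D\mu\Big|\le\frac Ch I,\qquad\sum\eta^2D\mu\cdot K_xD\mu\ge c\sum\eta^2|D\mu|^2-\frac ChI.\tag{25}$$

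For $k=1,2$, the field $\mu$ extends as a layered field to both samples, $\mathbb EJ$ depends only on $x_3$, and $\eta$ is constant along direction 3. Equations (15) and (4) with $v=\mu$ then give Equation (25) without error terms.

For $k=3$, let $\rho_z$ be the profile variables of $\mu$. Let $\mu_\eta$ be the layered field with variables $\eta(z)\rho_z$, set to zero outside the band. It is an admissible field in both samples. The internal part of $\rho_{z+1}$ is bounded by $C|D\mu(z)|$, so

$$|D\mu_\eta-\eta D\mu|\le Ch^{-1}|D\mu|,$$

and likewise with $\eta^2$ in place of $\eta$. Equation (15) with $v=\mu_{\eta^2}$, in both samples, gives the first inequality in Equation (25). Equation (4) with $v=\mu_\eta$ gives the second.

### 4.3 Iteration

Combining Equations (22)–(25) with Young's inequality, we obtain for $h$ above a fixed $h_0$

$$I(s)\le\tfrac1{32}I+Ch^{-2}S+C.$$

Cover the region $|x_k|\le s+h$ by cubes of side $\ell\le R$ contained in it, with bounded overlap. In each cube, the Poincaré inequality controls the deviation of $\tilde w$ from its average. By Equation (13), this average has variance at most $C/\ell$. Thus

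$$S\le C\ell^2I+CRn^2/\ell.\tag{26}$$

Choose $\ell=\lfloor\theta h\rfloor$ with a small fixed $\theta$, and enlarge $h_0$ to at least $2/\theta$. Since $Rn^2/h^3\ge1$,

$$I(s)\le\tfrac1{16}I(s+h)+CRn^2h^{-3}.$$

Start from $s=R$ and apply this with $h_i=\lfloor2^{-i}R\rfloor$ for $i=1,\dots,i_*$, where $i_*$ is the last index with $h_i\ge h_0$. Then $16^{-i_*}\le CR^{-4}$, while $I(2R)\le CRn^2$ by Equation (16). We conclude that

$$I(R)\le C\frac{n^2}{R^3}+C\frac{n^2}{R^2}\sum_i\Big(\frac8{16}\Big)^i\le C\frac{n^2}{R^2}.$$

For $R<2h_0$ this bound follows directly from Equation (16). The argument for Equation (26), applied to $|x_k|\le R$ with $\ell=R$, gives the second bound in Equation (21).

We will apply Equation (21) to block observables with $|\partial_\xi O|\le C(1+|\xi|)$, such as $\partial_FV_x$. For these, Equation (16) and the Cauchy–Schwarz inequality give

$$|\langle O\rangle-\langle O\rangle'|\le C\big(\mathbb E|Dw(x)|^2\big)^{1/2}.\tag{27}$$

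## 5 Surface Free Energy

### 5.1 Cutting and rejoining

Take two or three samples with sides in $[n,\kappa n]$ and the same cross-section transverse to direction $k$. For $k=1,2$, they must be all slabs or all bulk.

Choose cutting planes of constant $x_k$, at least $n/5$ apart and, for $k=3$, at least $n/5$ from the faces. Group the planes in pairs, with the two planes of a pair in different samples. For each pair, join the lower side of each plane to the upper side of the other. We require that:

- the new samples also have sides in $[n,\kappa n]$;
- the two junctions of each pair lie in different new samples;
- any two old samples share a pair, and so do any two new samples.

We show that

$$\Big|\sum_{\rm new}\Phi-\sum_{\rm old}\Phi\Big|\le C.\tag{28}$$

The operation is reversible, so it is enough to bound the first sum from above by constructing trial fields.

Put $R=\lfloor n/100\rfloor$. Let the old equilibrium fields share their noise variables on the bands of radius $R$ around paired planes, and use distinct variables elsewhere. For a given pair, let $\tilde U,\tilde U'$ be the two fields minus their means. Let $\chi(x_k)$ decrease linearly from 1 at $x_k=-R$ to 0 at $x_k=R$.

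*Fluctuations.* At the two junctions we use

$$\chi\tilde U+(1-\chi)\tilde U'\qquad\text{and}\qquad(1-\chi)\tilde U+\chi\tilde U'.$$

Elsewhere we copy the old fluctuations. Different coordinates of a new sample have different noise variables, so the new fields are triangular. By Equation (19), the total of $\sum_i\mathbb E\ln\dot U_i$ does not decrease. This remains true whatever deterministic means we add.

*Means for $k=3$.* At the junctions we use the profile variables $\chi\rho+(1-\chi)\rho'$ and $(1-\chi)\rho+\chi\rho'$, and elsewhere we copy the old ones. This determines the new means, including their slopes, up to a translation. We fix the translation by $\mathbb E\bar u=0$.

*Means for $k=1,2$.* Before joining, we replace the mean of every old field by the mean of the first one. The change is, up to sign, the layered field $\mu$ of Section 4. Its first-order effect on the mean energy vanishes by Equation (15). Because $\mu$ is layered, the remainder is at most

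$$\frac M2\sum_{\Lambda}|D\mu|^2\le C\,\frac nR\,I(R)\le C.$$

All new samples are given this common mean, which also has $\mathbb E\bar u=0$.

*Energy.* In both cases, joining leaves the energy of the blocks outside $|x_k|\le R$ unchanged. For a block inside, let $\xi,\xi'$ be the two values of $Du$ before joining and $\xi_1,\xi_2$ those after joining. By construction, $\xi_1+\xi_2=\xi+\xi'$. Expanding about the common midpoint,

$$V_x(\xi_1)+V_x(\xi_2)-V_x(\xi)-V_x(\xi')\le\tfrac M4\big(|\xi_1-\xi_2|^2+|\xi-\xi'|^2\big).$$

Each difference on the right is at most $C\big(|D\tilde w|+|D\mu|+R^{-1}\sum_{\rm block}|\tilde w|\big)$. By Equation (21), the total increase of the mean energy is at most $CI(R)+Cn^2/R^2\le C$.

Finally, the average displacement of a new sample is a sum of at most three terms $\omega\cdot\tilde U$ with weights of order $n^{-3}$. Equation (13) gives $L\,\mathbb E|\bar u|^2\le C$. Inserting the trial fields in Equation (18) proves Equation (28).

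### 5.2 Thermodynamic limit

Write $\Phi(p)$ for the free energy as a function of $N_k=p\in[n,\kappa n]$, with the other sides fixed. In a periodic direction we picture the sample as a ring. We apply Equation (28) in three ways.

1. Take rings of lengths $p,p'$ with $p+p'$ even. Cut each into two nearly equal arcs and exchange one arc, so as to obtain two equal rings:

$$\Phi(p)+\Phi(p')=2\Phi\big(\tfrac{p+p'}2\big)+O(1).\tag{29}$$

2. Take three rings of length $2n$, each cut into two arcs of length $n$. Label their cutting planes $(\mathsf a,\mathsf b)$, $(\mathsf b,\mathsf c)$, $(\mathsf c,\mathsf a)$, and pair equal labels. The arcs rejoin into the two rings $\mathsf a\to\mathsf b\to\mathsf c\to\mathsf a$ and $\mathsf a\to\mathsf c\to\mathsf b\to\mathsf a$:

$$3\Phi(2n)=2\Phi(3n)+O(1).\tag{30}$$

3. Take a slab of thickness $p$ and a bulk sample of thickness $p'$. Remove from each a stretch that leaves $2\lfloor n/4\rfloor$ layers, divided equally between the faces in the slab. Exchange the stretches:

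$$\Phi_s(p)-\Phi_b(p)=\Phi_s(p')-\Phi_b(p')+O(1).\tag{31}$$

Equation (29) implies that $\Phi$ is within $O(1)$ of its chord on $[n,\kappa n]$. To see this, let $e$ be the deviation from the chord, let $|e|$ be largest at $p$, and let $p_0$ be the nearer endpoint. Since $e(p_0)=0$,

$$2|e(p)|\le|e(2p-p_0)|+C\le|e(p)|+C.$$

Hence $\Phi(p)=\alpha p+\beta+O(1)$, and Equation (30) gives $\beta=O(1)$. In every periodic direction, $\Phi$ is therefore proportional to the length, up to a bounded error.

Define

$$\varphi_N=\frac{\Phi_b}{|\Lambda|},\qquad\psi_N=\frac{\Phi_s-\Phi_b}{2N_1N_2}=a\gamma_N.$$

We change one side at a time, using Equation (31) for the dependence of $\psi_N$ on $N_3$. For all $N,N'\in[n,\kappa n]^3$, this gives

$$|\varphi_N-\varphi_{N'}|\le Cn^{-3},\qquad|\psi_N-\psi_{N'}|\le Cn^{-2}.\tag{32}$$

The ranges for $n$ and $2n$ overlap, and the bounds are summable over $n=L,2L,4L,\dots$. There are thus shape-independent limits $\varphi$ and $\psi=a\gamma$, with errors at most $CL^{-3}$ and $CL^{-2}$. Together with Equation (12), this proves part (a).

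After subtracting the free energy of the ideal gas with its Stirling term, the logarithm in Equation (8) becomes $-T\ln|\Lambda|$ for a single species. This agrees with the finite-size correction that Polson et al. [22] took from harmonic theory and tested in simulations.

## 6 Relationship between SS and SFE

### 6.1 The Shuttleworth equation

Equations (6), (7) and (17), with $(\partial_Fa)F^{\mathsf T}=a\mathbb 1$, give

$$f_N=\frac1a(\partial_F\psi_N)F^{\mathsf T}=\gamma_N\mathbb 1+(\partial_F\gamma_N)F^{\mathsf T}.\tag{33}$$

This is the finite-sample identity of [4], written at finite strain. It remains to exchange the derivative with the limit.

For $N,N'\in[n,\kappa n]^3$, set $\Delta=\psi_N-\psi_{N'}$. Equations (32) and (17) give $|\Delta|\le Cn^{-2}$ and $|\partial_F^2\Delta|\le Cn$. Taylor's formula with step $t=n^{-3/2}$ yields

$$|\partial_F\Delta|\le C\big(n^{-2}/t+nt\big)\le Cn^{-1/2}.$$

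This bound is again summable over doubling sizes. The derivatives converge locally uniformly, so $\psi$ is continuously differentiable and $|\partial_F\psi_N-\partial_F\psi|\le CL^{-1/2}$. Equation (9) now follows from Equation (33).

Comparison with a cubic sample of side $n$ also gives

$$|\partial_F\psi(F)-\partial_F\psi(F')|\le C\big(n|F-F'|+n^{-1/2}\big).$$

Taking $n$ of order $|F-F'|^{-2/3}$ gives the Hölder exponent $1/3$ and completes part (b).

### 6.2 The stress profile

Consider a layer $z_0$ at a large distance $d$ from the nearer face. We compare the slab with the bulk sample of the same size, on a band of radius $R=\lfloor d/8\kappa\rfloor$ around $z_0$. Equations (27) and (21), with the Cauchy–Schwarz inequality, give

$$\sum_{|z-z_0|\le R}|\sigma_N(z)-\sigma_N^b|\le C\Big(\frac{R\,I(R)}{N_1N_2}\Big)^{1/2}\le Cd^{-1/2}.\tag{34}$$

A bounded number of such bands covers the depths between $d$ and $2d$. Summing over $d=h,2h,\dots$ proves Equation (10), since the finitely many small depths are controlled by Equation (16).

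Next we compare two slabs that differ in one side. We use a band with $R=\lfloor n/8\rfloor$, one-sided if the thickness differs. Equations (27) and (21) and in-plane translation invariance show that their stresses at any depth $z\le R$ differ by at most $C/n$. Hence the limits $\sigma^\pm(z)$ exist. The Taylor argument of Section 6.1, applied to $\varphi_N$, shows that $\sigma_N^b$ converges.

The uniform bound (10) now allows us to take the limit in Equation (7) term by term. This gives Equation (11) and completes the proof of the Theorem.

In MD simulations the bulk stress is often read from the middle of the slab [4]. By Equation (10), the average of $\sigma_N(z)$ over the middle third differs from $\sigma_N^b$ by at most $CL^{-3/2}$. That procedure therefore also converges to $f$, with error at most $CL^{-1/2}$.

## 7 Interatomic potentials

### 7.1 Restricted ensemble

A crystal that faces vacuum or carries non-hydrostatic stress is only metastable, since it can evaporate or flow. Its free energy has to be defined in an ensemble that preserves the lattice [23]. We do this by changing the potential at large distortions. A similar convex continuation was used for the XY model in [24].

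Let $W_x(y)$ be the true block energy as a function of the relative positions $y$, and let $y_x^0$ be a reference configuration at a deformation $F_0$. Both depend on $x$ as in Section 2. Suppose that $W_x$ is three times continuously differentiable near $y_x^0$. Suppose also that the reference is *harmonically stable*: the force constants $K_x^0=\partial^2W_x(y_x^0)$ satisfy the second inequality of Equation (4) with constant $2c$.

Let $Q_x$ be the second-order Taylor polynomial of $W_x$ at $y_x^0$. Let $\vartheta$ be smooth, equal to 1 on $[0,2]$ and to 0 on $[3,\infty)$. We define

$$W_x^\delta=Q_x+\vartheta\big(|y-y_x^0|/\delta\big)(W_x-Q_x),\qquad V_x(F,\xi)=W_x^\delta\big(D(FX)(x)+\xi\big).\tag{35}$$

For $j\le2$, the $j$-th derivative of $W_x-Q_x$ is $O(\delta^{3-j})$ on the support of the cut-off. Hence $|\partial^2W_x^\delta-K_x^0|\le C\delta$ everywhere. For small fixed $\delta$, Assumptions v and vi hold with $K_x=K_x^0-C\delta\mathbb 1$. For $F$ near $F_0$ and $|\xi|\le\delta$, $V_x$ is exactly the true potential.

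For potentials of this form, $f_N$ is the usual virial excess. The virial uses the positions $FX+u$, whereas Equation (6) uses $FX$. By equipartition and Equation (15), the difference summed over a sample has average $(m|\Lambda|-1)T\,\mathbb 1$. It cancels between slab and bulk, as does the kinetic term.

### 7.2 Independence of the restriction

Let $V^0,V^1$ satisfy Assumptions v and vi and agree for $|\xi|\le\delta$. Suppose that the reference is nearly relaxed, in the sense that $C_1r\le\delta/4$. We show that, for small $T$ and some $c''>0$,

$$|\gamma^0-\gamma^1|+|f^0-f^1|\le Ce^{-c''/T}.\tag{36}$$

The potentials $V^t=(1-t)V^0+tV^1$ satisfy the assumptions uniformly in $t\in[0,1]$. By Equation (16), $|\langle Du\rangle|\le\delta/2$ for small $T$.

The variance bound $T/c$ remains valid when a linear term is added to the energy. It therefore bounds the second derivative of the cumulant generating function of each component of $Du$. These components have Gaussian tails, and the probability of $|Du(x)|>\delta$ is at most $Ce^{-c''/T}$. We let $c''$ decrease from line to line.

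The derivative $2\partial_t\psi_N$ is the excess per column of cells of $O=V^1-V^0$, which vanishes for $|\xi|\le\delta$. Any single layer thus contributes at most $Ce^{-c''/T}$. Moreover,

$$|O(\xi)-O(\xi')|\le C\big(1_{|\xi|>\delta}+1_{|\xi'|>\delta}\big)(1+|\xi|+|\xi'|)\,|\xi-\xi'|.$$

By Hölder's inequality, Equations (27) and (34) hold for $O$ with an additional factor $e^{-c''/T}$. Summing over the depths and integrating over $t$ gives $|\psi^0-\psi^1|\le\epsilon$, with $\epsilon=Ce^{-c''/T}$.

By part (b), Taylor's formula with step $\tau$ gives $|\partial_F(\psi^0-\psi^1)|\le C(\epsilon/\tau+\tau^{1/3})$. The choice $\tau=\epsilon^{3/4}$ proves Equation (36). All such restrictions therefore give the same SFE and SS to every order in $T$.

## 8 Results

### 8.1 Face-centred cubic crystal

Let each atom of an fcc crystal interact with its twelve neighbours through a smooth pair potential with a non-degenerate minimum at the neighbour distance. The Lennard-Jones potential is an example. We take any lattice plane as the surface, with layers of cells made of complete atomic planes.

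The perfect slab is force-free, so $r$ is small when $\mathcal O$ is a small neighbourhood of $\mathbb 1$. The harmonic energy is a positive multiple of

$$\mathcal E(v)=\sum_{\rm bonds}(e\cdot\Delta v)^2,$$

where $e$ is the direction of a bond and $\Delta v$ the difference of $v$ along it. We must verify that $\sum|Dv|^2\le C\mathcal E(v)$.

The bonds are the edges of a tiling by tetrahedra and octahedra. We split each octahedron into eight tetrahedra, give its centre the mean displacement of its vertices, and interpolate $v$ linearly. Both polyhedra are infinitesimally rigid, so on each of them the symmetric gradient of $v$ is bounded by the extensions of the edges.

After discarding a bounded number of atomic planes at each face, the remaining slab is covered by complete polyhedra. Korn's inequality bounds $\|\nabla v-\Omega\|_2$ there by the norm of the symmetric gradient, for some constant skew matrix $\Omega$. By scaling, its constant depends only on $\kappa$ and the cell. Periodicity makes the mean of both in-plane derivatives vanish. A skew matrix is determined by its action on a plane, so $\Omega$ obeys the same bound. This controls all neighbour differences in the interior by $\mathcal E(v)$.

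We add the remaining planes one at a time. Of the six bond directions, a plane contains at most three. If it contains three, it is a $\{111\}$ plane, and the other three are independent. Otherwise at least four directions lie outside it, and they span space. Each added atom therefore has three independent bonds to deeper atoms. Its displacement relative to them is bounded by the extensions of these bonds and by differences already controlled. After a bounded number of steps we obtain the inequality for the slab.

The bulk inequality follows by applying the slab inequality to two periods of the field. The Theorem and Equation (36) thus hold for every face of this crystal, including (100), (110) and (111), on a range of in-plane strains that does not shrink with the size of the sample.

### 8.2 A solvable crystal

To test the estimates, we take a cubic lattice whose in-plane stiffness depends on the strain:

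$$H=\tfrac12\sum_x\Big[\lambda\big(|\nabla_1u|^2+|\nabla_2u|^2\big)+|\nabla_3u|^2\Big],\qquad\lambda=F_{11}\in(\tfrac12,2).$$

Here $\nabla_k$ is the forward difference, and the sum includes the bonds present in the sample. Assumptions v and vi hold. The calculation is of the Gaussian type familiar from thermal Casimir forces [25,26].

Let all sides equal $L$. For an in-plane wavevector $q$, define

$$\omega=4-2\cos q_1-2\cos q_2,\qquad4\sinh^2(\alpha/2)=\lambda\omega.$$

The determinant along direction 3 is $2\tanh(\alpha/2)\sinh(L\alpha)$ for the slab and $4\sinh^2(L\alpha/2)$ for the bulk. At $q=0$, with the zero mode removed, their ratio is $1/L$. Hence

$$\mathcal F_s-\mathcal F_b=\frac{3T}2\Big[\sum_{q\ne0}\ln\Big(\tanh\frac\alpha2\,\coth\frac{L\alpha}2\Big)-\ln L\Big].$$

Using $\lambda\partial_\lambda\alpha=\tanh(\alpha/2)$,

$$\lambda\partial_\lambda(\mathcal F_s-\mathcal F_b)=\frac{3T}2\sum_{q\ne0}\Big[\frac2{4+\lambda\omega}-\frac{L\tanh(\alpha/2)}{\sinh L\alpha}\Big].$$

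The first summand is analytic and periodic. Its sum is $L^2$ times its mean over the Brillouin zone, minus $\frac12$ for the missing term, up to an exponentially small error. In the second summand, $q=2\pi\nu/L$ and $L\alpha\to y_\nu=2\pi\sqrt\lambda\,|\nu|$. Dominated convergence gives, uniformly in $\lambda$,

$$\lambda\partial_\lambda\big(\mathcal F_s-\mathcal F_b-2\gamma A\big)\longrightarrow-\frac{3T}4\Big[1+\sum_{\nu\in\mathbb Z^2\setminus\{0\}}\frac{y_\nu}{\sinh y_\nu}\Big]<0.\tag{37}$$

The remainder in Equation (8) therefore cannot tend to zero at two different values of $\lambda$. The rate $L^{-2}$ for the SFE is optimal under our assumptions.

In the half-space, the variance of mode $q$ in layer $z$ is $T(1+e^{-(2z-1)\alpha})/(2\sinh\alpha)$ per component. The exponential term is absent in the bulk. Assigning to each block the in-plane bonds of its lower layer, we obtain for the lower face

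$$\sigma_{11}(z)-\sigma_{11}^b=\frac{3T}{2a}\int\frac{d^2q}{(2\pi)^2}\tanh\frac\alpha2\;e^{-(2z-1)\alpha}\sim\frac{3T}{32\pi a\lambda\,z^3}\qquad(z\to\infty),\tag{38}$$

where we used $\alpha\sim\sqrt\lambda\,|q|$ at small $q$. At any $T>0$, no layer of finite thickness contains the whole excess stress. A Guggenheim layer of thickness $h$ misses a part of order $T/h^2$.

## 9 Conclusions

We have proved that the SFE and the SS of a stable three-dimensional anharmonic crystal exist in the thermodynamic limit and satisfy the Shuttleworth equation exactly. The result holds for ordered compounds, many-body interactions and non-hydrostatic in-plane stress, with bounds on the finite-size errors. The assumption of a finite interfacial layer, which fails in Equation (38), is replaced by the estimate (10).

The result has limits. It concerns a crystal facing vacuum, in an ensemble that preserves the lattice, and does not cover fluids, substitutional disorder or surface melting. We verified harmonic stability for nearest-neighbour fcc crystals. For the longer-ranged potential simulated in [4], it requires a phonon calculation that we have not carried out. Finally, we do not claim that the exponent $1/2$ for the SS is optimal: the solvable crystal converges as $L^{-2}$, and we leave open whether that rate holds in general.
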